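\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{{\mathcal P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem*{prob}{Fibonacci Rotor Problem}

\numberwithin{equation}{section}

\begin{document}

\title{Standard Maps Driven by Sturmian Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Standard map, invariant curves, Sturmian sequences, Arnold
diffusion}
\subjclass[2020]{Primary 37E40; Secondary 37J40, 37B10, 37B55}

\begin{abstract}
We study compositions of standard maps whose kick strengths are
sampled along an irrational rotation. We show that one or two jumps
of the sampling function, of any size, destroy all invariant curves,
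and that every sufficiently slow path in momentum is then followed by
an orbit. In particular, any two distinct kick strengths, applied in
Fibonacci order, produce orbits whose momentum grows linearly. The
same is true when the times between kicks follow a Sturmian sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{s.int}

Take a bounded sequence of real numbers $\kappa_n$, the kick
strengths, and a sequence of positive numbers $\tau_n$, the flight
times. They define a kicked rotor, whose angle $x_n$ and momentum
$p_n$ evolve according to
\begin{equation}\label{f.rotor}
p_{n+1} = p_n + \frac{\kappa_n}{2\pi} \sin (2\pi x_n), \qquad
x_{n+1} = x_n + \tau_n p_{n+1} .
\end{equation}
For $\tau_n = 1$ and $\kappa_n = \kappa$, these are the orbits of
Chirikov's standard map \cite{ch}.

The basic stability question is whether $p_n$ can be unbounded. For
the standard map, the answer is governed by invariant circles. If
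$\kappa$ is small, KAM theory provides such circles, and they confine
every orbit. If there are none, as is the case for $|\kappa| > 4/3$
\cite{m1}, then theorems of Birkhoff and Mather produce orbits that
travel arbitrarily far; see \cite{h,m2}. KAM confinement persists for
small periodic $\kappa_n$. It also persists for $\kappa_n = k(\theta +
n\alpha)$ when $\alpha$ is Diophantine and $k$ is a small smooth
function on $\T = \R/\Z$; compare \cite{lz} for the method.

The simplest non-periodic sequences that take only two values are the
Sturmian sequences
\begin{equation}\label{f.sturm}
s_n = \chi_{[1-\alpha,1)} (\theta + n\alpha \bmod 1), \qquad
\alpha \in (0,1) \text{ irrational}.
\end{equation}
The choice $\alpha = (\sqrt{5}-1)/2$ gives the Fibonacci sequence.
Here the sampling function has jumps, KAM theory does not apply, and
one is led to the following question.

\begin{prob}
Suppose two distinct kick strengths are applied in Fibonacci order.
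Are there orbits with unbounded momentum, no matter how weak the kicks
are?
\end{prob}

The evidence so far has been numerical. Romanelli, Auyuanet, Siri, and
Micenmacher \cite{ro} simulated this system. They reported that the KAM
curves seen for a periodic ordering are broken by the Fibonacci
ordering, and that diffusion sets in. Earlier, Casati, Mantica, and
Shepelyansky \cite{cms} had found no localization in simulations of
the quantum rotor kicked at Fibonacci times.

The closest rigorous results concern orderings that are not prescribed
in advance. Moeckel \cite{mo} and Le Calvez \cite{lc} constructed
drifting orbits for families of twist maps. In the latter work it
suffices that the maps have no common invariant graph. In both, the
order of composition is chosen along with the orbit. Castej\'on and
Kaloshin \cite{ck} and Castej\'on, Guardia, and Kaloshin \cite{cgk}
obtained diffusive behavior for independent random compositions. A
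Sturmian sequence offers neither of these freedoms: it has only $n+1$
subwords of length $n$.

We will answer the question affirmatively, in a stronger form. Let us
say that \eqref{f.rotor} has \emph{uniform drift} if there are $a > 0$
and $C < \infty$ with the following property. For every real sequence
$(c_n)_{n \ge 0}$ with $|c_{n+1} - c_n| \le a$, there is an orbit with
$$
p_0 = c_0 \quad \text{and} \quad |p_n - c_n| \le C \ \text{ for all }
n \ge 0 .
$$
A function on $\T$ is called piecewise continuous if it is
right-continuous, has left limits, and has finitely many jumps.

\begin{theorem}\label{t.main}
Let $\alpha$ be irrational, and let $k : \T \to \R$ be piecewise
continuous with exactly one or exactly two jumps. Then, for every
$\theta$, the rotor with $\kappa_n = k(\theta + n\alpha)$ and $\tau_n =
1$ has uniform drift. In particular, this is the case when two distinct
kick strengths are applied in any Sturmian order.
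\end{theorem}

One may also keep the kick fixed and modulate the times.

\begin{theorem}\label{t.times}
Let $\kappa \ne 0$, let $t_0, t_1 > 0$ be distinct, and let $(s_n)$ be
given by \eqref{f.sturm}. Then the rotor with $\kappa_n = \kappa$ and
$\tau_n = t_{s_n}$ has uniform drift.
\end{theorem}

\noindent\textit{Remarks.} (i) Taking $c_n = c_0 + an$, we find on
every horizontal circle an orbit whose momentum grows linearly. No
faster order of growth is possible, since the kicks are bounded.
\\[1mm]
(ii) There is no arithmetic condition on $\alpha$, no condition on the
size of the kicks, and no exceptional set of parameters. As far as we
know, unbounded orbits had not been proved to exist for any Sturmian
sequence of weak kicks.
\\[1mm]
(iii) The constant $a$ comes from a compactness argument, and we do not
estimate it. Nor do we describe Lebesgue typical orbits. The
statistical diffusion seen in \cite{ro} is not proved here.
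\\[1mm]
(iv) Aperiodicity by itself does not force drift in rotors with general
kicks; see the example at the end of Section~\ref{s.abs}.

\medskip

The proofs rest on a determinism principle. If there are time-dependent
invariant curves at all, then some of them are determined by the past
of the driving sequence, and also by its future. This is a nonlinear
counterpart of the determinism in Kotani's theory of Schr\"odinger
operators \cite{k}, although the proof is different. We then compare
the two one-sided limits at a jump. That technique is due to Damanik
and Killip \cite{dk} and, for discontinuous base dynamics, to Chaika,
Damanik, and Kr\"uger \cite{cdk}. In the Sturmian case, the comparison
produces a saddle connection for an automorphism of $\C^2$, which a
theorem of Ushiki \cite{u} forbids.

The paper is arranged as follows. In Section~\ref{s.gen} we define
barriers, the time-dependent version of invariant circles, and show
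that their absence implies uniform drift. Section~\ref{s.hull}
describes the hulls of the sequences we consider. The determinism
principle is proved in Section~\ref{s.det}. In Section~\ref{s.abs} we
give two general criteria for the absence of barriers and deduce
Theorems~\ref{t.main} and \ref{t.times}. Section~\ref{s.cont} extends
the conclusion to an open and dense set of continuous sampling
functions.

\section{Barriers and Drift: Birkhoff, Mather, Katznelson-Ornstein}
\label{s.gen}

For a single twist map, the alternative between invariant circles and
drift goes back to Birkhoff, and orbits with prescribed itineraries
were constructed by Mather \cite{m2}; see also Angenent \cite{an}. In
this section we prove a version for sequences of maps. We replace the
image of a curve by its upper or lower envelope, in the spirit of the
trimming operations of Katznelson and Ornstein \cite{ko}.

A \emph{kick} is a continuous $1$-periodic function $\phi : \R \to \R$
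with mean zero. A \emph{letter} is a triple $\ell = (\phi,\tau,b)$,
where $\phi$ is a kick, $\tau > 0$, and $b \in \R$. It acts on $\R^2$
by $F_\ell = D_{\tau,b} K_\phi$, where
$$
K_\phi (x,p) = (x, p + \phi(x)), \qquad
D_{\tau,b}(x,p) = (x + \tau p + b, p).
$$
In \eqref{f.rotor} we have $b = 0$. The extra parameter will appear
when we shift the origin of momentum. Kicks carry the uniform norm.
Sequences of letters $\omega = (\omega_n)_{n \in \Z}$, $\omega_n =
(\phi_n,\tau_n,b_n)$, carry the product topology, and $S$ denotes the
shift. An orbit of $\omega$ is a sequence with $(x_{n+1},p_{n+1}) =
F_{\omega_n}(x_n,p_n)$. The closure of the graph of a function $\gamma$
is denoted by $\Gamma(\gamma)$.

\begin{defi}
A barrier for $\omega$ on an interval $I \subseteq \Z$ is a sequence
$(\gamma_n)_{n \in I}$ of continuous $1$-periodic functions such that
$F_{\omega_n} \Gamma(\gamma_n) = \Gamma(\gamma_{n+1})$ whenever $n, n+1
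\in I$. If $I$ is not mentioned, then $I = \Z$.
\end{defi}

Let us record some immediate consequences. The map $g_n = \id + \tau_n
(\gamma_n + \phi_n) + b_n$ is continuous, injective, and commutes with
integer translations. Hence it is an increasing homeomorphism of $\R$,
and
\begin{equation}\label{f.herman}
\gamma_n + \phi_n = \frac{g_n - \id - b_n}{\tau_n}, \qquad
\gamma_{n+1} = \frac{\id - g_n^{-1} - b_n}{\tau_n};
\end{equation}
compare Herman \cite{h}. If $G$ is continuous and non-decreasing with
$G(x+1) = G(x) + 1$, and $h(y) = \inf \{ x : G(x) \ge y \}$, then
integration by parts gives
\begin{equation}\label{f.area}
\int_0^1 (y - h(y)) \, dy = \int_0^1 (G(x) - x) \, dx .
\end{equation}
So $\int_0^1 \gamma_n$ does not depend on $n$. We call it the
\emph{mean} of the barrier. For a barrier on $\Z$, \eqref{f.herman}
bounds the difference quotients of $\gamma_n$ from above and those of
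$\gamma_n + \phi_n$ from below. Thus $\gamma_n$ is Lipschitz whenever
$\phi_n$ is.

The vertical ray above a point of $\Gamma(\gamma_n)$ is sent to a ray
that avoids $\Gamma(\gamma_{n+1})$ and on which $p \to +\infty$, and
similarly for the ray below. Hence $F_{\omega_n}$ preserves the
relations ``above'' and ``below.'' It follows that the pointwise
maximum and minimum of two barriers on $I$ are barriers on $I$. Two
barriers whose graphs meet at one time share an orbit, and we then say
that they \emph{intersect}.

Fix $L, M \ge 1$ and consider letters with $\tau \ge 1/L$, $\|\phi\|
\le M$, and $|b| \le M$. Let $\cP$ be the set of left-continuous
$1$-periodic functions $\gamma$ for which $Lx - \gamma(x)$ is
non-decreasing. We give $\cP$ the $L^1(\T)$ topology and write
$A(\gamma) = \int_0^1 \gamma$. Then $|\gamma - A(\gamma)| \le L$, and
by Helly's theorem the sets $\{ |A| \le R \}$ are compact. Averaging
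over intervals of length $\eta \le 1$ shows that for $\gamma, \tilde
\gamma \in \cP$,
\begin{equation}\label{f.levy}
\gamma(x + \eta) - \varepsilon \le \tilde \gamma (x) \le \gamma(x -
\eta) + \varepsilon, \qquad \varepsilon = L \eta + \eta^{-1} \| \tilde
\gamma - \gamma \|_1 .
\end{equation}
In particular, convergence in $\cP$ to a continuous limit is uniform.

Given $\gamma \in \cP$ and a letter $\ell$, set
$$
G = \id + \tau (\gamma + \phi) + b, \qquad
G^+(x) = \sup_{u \le x} G(u), \qquad G^-(x) = \inf_{u \ge x} G(u).
$$
Since $G$ is left-continuous and jumps only downwards, the
non-decreasing functions $G^\pm$ are continuous. We define
$$
T^\pm_\ell \gamma (y) = \frac{y - h^\pm(y) - b}{\tau}, \qquad
h^\pm(y) = \inf \{ x : G^\pm(x) \ge y \} .
$$
Then $T^\pm_\ell \gamma \in \cP$. By \eqref{f.herman}, a barrier on
$\Z$ lies in $\cP$ and obeys $\gamma_{n+1} = T^\pm_{\omega_n} \gamma_n$
for both signs. The same holds on a half-line, except possibly at its
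left endpoint.

\begin{lemma}\label{l.env}
{\rm (a)} $\Gamma(T^\pm_\ell \gamma) \subseteq F_\ell \Gamma(\gamma)$.
\\
{\rm (b)} $0 \le \pm ( A(T^\pm_\ell \gamma) - A(\gamma) ) \le L + M$.
If the difference vanishes, then $G$ is continuous and non-decreasing,
and in particular $\gamma$ is continuous.
\\
{\rm (c)} The maps $(\ell,\gamma) \mapsto T^\pm_\ell \gamma$ are
continuous.
\end{lemma}

\begin{proof}
(a) The set on the right is closed, so it suffices to consider points
of the graph over a continuity point $y$ of $h^\pm$. Then $x =
h^\pm(y)$ is the only solution of $G^\pm(x) = y$. For the upper sign,
$G^+ < y$ to the left of $x$, so the left-continuity of $G$ gives $G(x)
= y$. For the lower sign, $G^- > y$ to the right of $x$, which gives
$G(x+) = y$. Thus $(y, T^\pm_\ell \gamma(y))$ is the image under
$F_\ell$ of $(x,\gamma(x))$ or of $(x,\gamma(x+))$, respectively.

(b) By \eqref{f.area}, $A(T^\pm_\ell \gamma) - A(\gamma) = \tau^{-1}
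\int_0^1 (G^\pm - G)$, and $G^- \le G \le G^+$. If the integral
vanishes, then $G = G^\pm$ almost everywhere, and hence everywhere by
left-continuity. The upper bound follows from (a).

(c) Let $(\ell_k,\gamma_k) \to (\ell,\gamma)$ and $\varepsilon > 0$. By
\eqref{f.levy}, there is $\eta > 0$ such that $G(x+\eta) - \varepsilon
\le G_k(x) \le G(x - \eta) + \varepsilon$ for all $x$ and all large
$k$. Taking suprema or infima gives $|G_k^\pm - G^\pm| \le
\varepsilon$. Hence $h^\pm(y - \varepsilon) \le h^\pm_k(y) \le h^\pm(y
+ \varepsilon)$, and so $h_k^\pm \to h^\pm$ in $L^1(0,1)$.
\end{proof}

\begin{lemma}\label{l.limit}
Fix a sign $\sigma$, and let $\omega^k \to \omega$ and $N_k \to
\infty$. Suppose that $\gamma^k_n \in \cP$, $|n| \le N_k$, satisfy
$\gamma^k_{n+1} = T^\sigma_{\omega^k_n} \gamma^k_n$, and that
$A(\gamma_n^k) \to c$ for every $n$. Then, along a subsequence,
$\gamma_n^k \to \gamma_n$ uniformly for every $n$, where $(\gamma_n)$
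is a barrier for $\omega$ with mean $c$.
\end{lemma}

\begin{proof}
A diagonal argument gives limits $\gamma_n \in \cP$ with $A(\gamma_n) =
c$. By Lemma~\ref{l.env}(c), $\gamma_{n+1} = T^\sigma_{\omega_n}
\gamma_n$. By Lemma~\ref{l.env}(b), every $\gamma_n$ is continuous, so
the convergence is uniform, and the associated function $G_n$ is
continuous and non-decreasing. As $\gamma_{n+1}$ is continuous, $G_n$
is not constant on any interval. Thus $G_n$ is a homeomorphism and
$F_{\omega_n}(x,\gamma_n(x)) = (G_n(x), \gamma_{n+1}(G_n(x)))$.
\end{proof}

Now let $\Omega$ be a compact shift-invariant set of sequences with
$b_n = 0$ whose flight times lie in a finite set. For a real function
$b$ on this finite set, let $\Omega^b$ be obtained by replacing every
letter $(\phi,\tau,0)$ with $(\phi,\tau,b(\tau))$.

\begin{theorem}\label{t.drift}
Suppose that, for every $b$, no element of $\Omega^b$ has a barrier.
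Then every $\omega \in \Omega$ has uniform drift, with constants that
depend only on $\Omega$.
\end{theorem}

\begin{proof}
We claim that there are $N \ge 1$ and $\delta > 0$ such that for all
$\omega \in \Omega$, all $\gamma \in \cP$, and both signs,
\begin{equation}\label{f.gain}
\pm \left( A( T^\pm_{\omega_{N-1}} \cdots T^\pm_{\omega_0} \gamma) -
A(\gamma) \right) \ge \delta .
\end{equation}
If not, then for one sign $\sigma$ and infinitely many $k$, there are
$\omega^k \in \Omega$ and a $T^\sigma$-trajectory $(\gamma_n^k)_{|n|
\le k}$ of $\omega^k$ along which $A$ stays within $1/k$ of a number
$m_k$. Directly from the definitions,
$$
T^\sigma_{(\phi,\tau,0)} \gamma - m = T^\sigma_{(\phi,\tau,m\tau)}
(\gamma - m), \qquad T^\sigma_{(\phi,\tau,b+1)} =
T^\sigma_{(\phi,\tau,b)} .
$$
So $(\gamma^k_n - m_k)$ is a trajectory of an element of
$\Omega^{b_k}$, where $b_k(\tau)$ is the fractional part of $m_k \tau$.
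Along a subsequence, $b_k \to b$ and $\omega^k$ converges.
Lemma~\ref{l.limit} now produces a barrier for an element of
$\Omega^b$. This contradiction proves the claim.

Put $a = \delta/N$ and $R = N(L+M) + \delta$. Let $\omega \in \Omega$,
and let $(c_n)$ satisfy $|c_{n+1} - c_n| \le a$. Starting from the
constant function $\gamma_0 = c_0$, we define $\gamma_n$ in blocks of
length $N$. Let $e_j = A(\gamma_{jN}) - c_{jN}$. For $jN \le n <
(j+1)N$, set $\gamma_{n+1} = T^+_{\omega_n} \gamma_n$ if $e_j \le 0$,
and $\gamma_{n+1} = T^-_{\omega_n} \gamma_n$ otherwise. By
\eqref{f.gain} and Lemma~\ref{l.env}(b), we have $0 \le e_{j+1} - e_j
\le R$ in the first case and $-R \le e_{j+1} - e_j \le 0$ in the
second. Hence $|e_j| \le R$ for all $j$, and $|p - c_n| \le 2R + L$ on
$\Gamma(\gamma_n)$ for all $n$.

Let $E_n$ be the set of $x \in [0,1]$ such that the orbit of $(x,c_0)$
lies in $\Gamma(\gamma_i)$ at each time $0 \le i \le n$. These sets are
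compact and nested, and they are non-empty by Lemma~\ref{l.env}(a). A
point in their intersection gives the desired orbit.
\end{proof}

\noindent\textit{Remark.} Suppose $\tau_n = 1$. Then $\Omega^b$ is
conjugate to $\Omega$ by a vertical translation, so only $b = 0$ has to
be checked. Moreover, the integer vertical translates of a barrier are
barriers, so a single barrier keeps the momentum of every orbit
bounded.

\section{Sequences Sampled Along Irrational Rotations}\label{s.hull}

In this section we identify the sets $\Omega$ to which
Theorem~\ref{t.drift} will be applied. A non-empty compact
shift-invariant set is \emph{minimal} if every orbit of $S$ is dense in
it. In that case all forward orbits and all backward orbits are dense.

\begin{defi}
Let $\alpha$ be irrational and let $f$ be a piecewise continuous map
from $\T$ to the space of letters. Using one-sided limits, put
$\omega^\pm(\theta)_n = f((\theta + n\alpha) \pm)$. The hull of $f$ is
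$\Omega_f = \{ \omega^\pm(\theta) : \theta \in \T \}$.
\end{defi}

The following fact is standard.

\begin{lemma}\label{l.hull}
The hull $\Omega_f$ is minimal. The sequences $\omega^+(\theta)$ and
$\omega^-(\theta)$ differ precisely at those sites $n$ for which
$\theta + n\alpha$ is a jump of $f$.
\end{lemma}

\begin{proof}
If $\theta_k \to \theta$ strictly from the right, then both
$\omega^+(\theta_k)$ and $\omega^-(\theta_k)$ converge to
$\omega^+(\theta)$, and similarly from the left. This implies
compactness. It also implies minimality, because every orbit of the
rotation approaches every point from both sides. The last statement is
immediate.
\end{proof}

\noindent\textit{Example.} The function in \eqref{f.sturm} jumps at
$-\alpha$ and at $0$. For $\theta = -\alpha$, the two limiting
sequences read $10$ and $01$ at the sites $0,1$, and they agree at all
other sites.

\section{Determinism of Barriers over Minimal Sets}\label{s.det}

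Throughout this section, $\Omega$ is a minimal set of sequences of
letters. We first show that barriers can be transferred between
elements of $\Omega$. Then we single out a mean at which they are
unique.

\begin{lemma}\label{l.transfer}
Let $\omega, \tilde \omega \in \Omega$. If $\omega$ has a barrier with
mean $c$ on a half-line, then $\tilde \omega$ has a barrier with mean
$c$ on $\Z$. If $\omega$ has two intersecting barriers on a half-line,
then $\tilde \omega$ has two intersecting barriers on $\Z$ with the
same two means.
\end{lemma}

\begin{proof}
Choose $m_k$ tending to infinity within the half-line so that $S^{m_k}
\omega \to \tilde \omega$, and apply Lemma~\ref{l.limit} to the shifted
barriers. In the second case use the same subsequence for both
barriers. The convergence is uniform, so the limits still intersect.
\end{proof}

Thus the set $B$ of means of barriers is the same for all $\omega \in
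\Omega$. It is closed by Lemma~\ref{l.limit}.

\begin{theorem}\label{t.det}
Suppose $B \ne \emptyset$. Then there is $c_* \in B$ such that every
$\omega \in \Omega$ has exactly one barrier with mean $c_*$ on each
half-line. Consequently, the barrier $(\gamma_n^\omega)$ on $\Z$ with
mean $c_*$ is unique, and for $\omega, \omega' \in \Omega$ and $m \in
\Z$,
$$
\left( \omega_n = \omega_n' \text{ for all } n < m \right)
\ \text{ or } \
\left( \omega_n = \omega_n' \text{ for all } n \ge m \right)
\quad \Longrightarrow \quad \gamma_m^\omega = \gamma_m^{\omega'} .
$$
\end{theorem}

\begin{proof}
Fix $\omega^0 \in \Omega$. For a barrier for $\omega^0$, let
$$
\rho = \limsup_{n \to \infty} \frac1n \, g_{n-1} \circ \cdots \circ
g_0 (x) .
$$
This number is finite, and it does not depend on $x$ because the $g_n$
are increasing and commute with integer translations. Intersecting
barriers share an orbit, so they have the same $\rho$. Barriers with
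the same mean intersect. Hence $\rho$ is a function on $B$.

This function is non-decreasing. Indeed, if two barriers do not
intersect, the one with the larger mean lies above the other at all
times, and so its maps $g_n$ are larger. Moreover, $|\gamma_n - c| \le
L$ and \eqref{f.herman} give $\rho(c) \ge (c - L)/L - M$ for $c \ge L$.
Therefore, if we pick any $c_0 \in B$, then
$$
c_* = \sup \{ c \in B : \rho(c) \le \rho(c_0) \}
$$
is finite and belongs to $B$.

Assume that some $\omega \in \Omega$ has two different barriers with
mean $c_*$ on a half-line. Their minimum and their maximum are
intersecting barriers on this half-line, with means $c^- < c_* < c^+$.
By Lemma~\ref{l.transfer}, $c^\pm \in B$ and $\rho(c^-) = \rho(c^+)$.
By the definition of $c_*$, there is $c \in B$ with $c > c^-$ and
$\rho(c) \le \rho(c_0)$. Hence
$$
\rho(c^+) = \rho(c^-) \le \rho(c) \le \rho(c_0),
$$
which contradicts $c^+ > c_*$. This proves uniqueness on half-lines.
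The last assertion follows because a barrier on $(-\infty,m]$ involves
only the letters with $n < m$, and a barrier on $[m,\infty)$ involves
only those with $n \ge m$.
\end{proof}

\section{Absence of Barriers for Standard Maps Generated by
Discontinuous Sampling Functions}\label{s.abs}

We now apply Theorem~\ref{t.det} to pairs of sequences that have both
their past and their future in common. This yields two general
criteria, from which the theorems of the introduction will follow.
Whenever barriers are assumed to exist, $\Gamma_n$ and $\Gamma_n'$
denote the graphs of $\gamma_n^\omega$ and $\gamma_n^{\omega'}$.

The first criterion requires no regularity of the kicks beyond
continuity.

\begin{theorem}\label{t.one}
Suppose $\Omega$ is minimal and contains sequences $\omega, \omega'$
that differ only in the kick at one site. Then no element of $\Omega$
has a barrier.
\end{theorem}

\begin{proof}
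Let the site be $0$, and assume that there is a barrier. By
Theorem~\ref{t.det}, $\Gamma_0 = \Gamma_0'$ and $\Gamma_1 = \Gamma_1'$.
Hence $K_{\phi_0} \Gamma_0 = D_{\tau_0,b_0}^{-1} \Gamma_1 = K_{\phi_0'}
\Gamma_0$. This says that $\phi_0 = \phi_0'$, a contradiction.
\end{proof}

If the sequences differ at two sites, as they do in the Sturmian case,
the second discrepancy might undo the first. To exclude this, we use
Ushiki's theorem on saddle connections \cite{u}. We include a proof of
the form we need. A fixed point is a saddle if its derivative has one
eigenvalue inside and one outside the unit circle.

\begin{prop}[Ushiki]\label{p.ushiki}
Let $H$ be a holomorphic automorphism of $\C^2$, and let $P_1 \ne P_2$
be saddle fixed points. Then the set of $z$ with $H^{-n} z \to P_1$ and
$H^n z \to P_2$ as $n \to \infty$ is at most countable.
\end{prop}

\begin{proof}
By the holomorphic stable manifold theorem (see \cite[Chapter~6]{mntu}),
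there are injective holomorphic maps $\psi_1, \psi_2 : \C \to \C^2$
onto the unstable set of $P_1$ and the stable set of $P_2$,
respectively, with
$$
\psi_i(0) = P_i, \quad H \psi_1(t) = \psi_1(\lambda t), \quad
H \psi_2(s) = \psi_2(\mu s), \quad |\lambda| > 1 > |\mu| > 0 .
$$
The set $Z = \{ (t,s) : \psi_1(t) = \psi_2(s) \}$ is a closed analytic
subset of $\C^2$. It is invariant under $(t,s) \mapsto (\lambda t, \mu
s)$, and it avoids both axes because $P_1 \ne P_2$. Assume that $Z$ is
uncountable. Then the union $Z_1$ of its one-dimensional components is
non-empty, closed, and invariant. The function
$$
u(t,s) = \frac{\log |t|}{\log |\lambda|} + \frac{\log |s|}{\log
|\mu|^{-1}}
$$
is pluriharmonic off the axes and invariant. Every orbit in $Z_1$ meets
$\{ 1 \le |t| \le |\lambda| \}$. On this part of $Z_1$, $|s|$ is
bounded away from zero, and $u \to \infty$ as $|s| \to \infty$. So $u$
attains a minimum on $Z_1$. By the minimum principle, it is constant on
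an irreducible component $Y$ of $Z_1$.

On $Y$, therefore, $|s|$ is a constant multiple of a negative power of
$|t|$. Hence the projection $Y \to \C \setminus \{0\}$, $(t,s) \mapsto
t$, is proper. It is injective because $\psi_2$ is, so it is also open,
and thus it is onto. For $|t| \ge 1$ the corresponding $s$ is bounded,
and so $\psi_1(t) = \psi_2(s)$ is bounded. By Liouville's theorem
$\psi_1$ is constant, which is absurd.
\end{proof}

A kick is called \emph{entire} if it extends to an entire function. If
$\phi$ is entire, then $K_\phi$ and $F_{(\phi,\tau,b)}$ extend to
automorphisms of $\C^2$ with Jacobian one. In the next lemma, a
Lipschitz graph is the graph of a $1$-periodic Lipschitz function.

\begin{lemma}\label{l.main}
Let $j \ge 1$, and let $F_1, \ldots, F_j$ be the maps of letters with
entire kicks. Let $v,w$ be entire kicks whose real zeros are all
simple. Then there is no Lipschitz graph $\Lambda$ such that the sets
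$$
\Lambda_i = F_i \cdots F_1 \Lambda, \qquad \Lambda_i' = F_i \cdots F_1
K_w \Lambda, \qquad 0 \le i \le j,
$$
are all Lipschitz graphs and $\Lambda_j' = K_v \Lambda_j$.
\end{lemma}

\begin{proof}
Assume that $\Lambda$ exists, and put
$$
\Phi = F_j \cdots F_1, \qquad H = \Phi^{-1} K_v^{-1} \Phi K_w .
$$
Then $H$ is an automorphism of $\C^2$ with $H \Lambda = \Lambda$. We
will find a saddle connection of $H$ inside $\Lambda$. For $z \in
\Lambda$, write $z_i = F_i \cdots F_1 z$, and let $x$ and $y$ be the
first coordinates of $z$ and $z_j$. The map $x \mapsto y$ is an
increasing homeomorphism.

The point $z$ lies below, on, or above $\Lambda_0'$ according as $w(x)$
is positive, zero, or negative. The position of $z_j$ relative to
$\Lambda_j'$ is given in the same way by $v(y)$. These positions are
preserved by the maps $F_i$, so
\begin{equation}\label{f.sign}
\operatorname{sign} w(x) = \operatorname{sign} v(y).
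\end{equation}

\emph{Step 1: If $w(x) > 0$, then $Hz \ne z$.} Let $z_i' = F_i \cdots
F_1 K_w z \in \Lambda_i'$. Suppose that $z_i'$ is not to the left of
$z_i$, as is the case for $i = 0$. The point $z_i$ lies strictly below
$\Lambda_i'$. Let $\hat z$ be the point of $\Lambda_i'$ directly above
it. Since flight times are positive, $F_{i+1} \hat z$ is strictly to
the right of $z_{i+1}$. Since $F_{i+1}$ preserves the order of points
on $\Lambda_i'$, the point $z_{i+1}'$ is not to the left of $F_{i+1}
\hat z$. By induction, $z_j'$ is strictly to the right of $z_j$. But
$Hz = z$ would mean $z_j' = K_v z_j$, which has the same first
coordinate as $z_j$.

\emph{Step 2: The upper right entry $\beta$ of $d\Phi(z)$ is positive.}
Let $z^\varepsilon \in \Lambda$ have first coordinate $x +
\varepsilon$, and let $e_0$ be a limit point of $(z^\varepsilon -
z)/\varepsilon$ as $\varepsilon \downarrow 0$. Let $e_i$ and $f_i$ be
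the images of $e_0$ and $f_0 = (0,1)$ under the derivative of $F_i
\cdots F_1$ at $z$. Each $e_i$ is a non-zero limit of secant vectors of
the Lipschitz graph $\Lambda_i$ that point to the right. So its first
component is positive, and we may write $f_i = r_i f_0 + q_i e_i$.
Since $\det(e_i,f_i) = \det(e_0,f_0) > 0$, we have $r_i > 0$. The
derivative of $F_{i+1}$ sends $f_0$ to $(\tau,1)$ with $\tau > 0$, and
it sends $e_i$ to $e_{i+1}$. Thus $q_i \ge 0$ implies that $f_{i+1}$
has positive first component, that is, $q_{i+1} > 0$. As $q_0 = 0$, the
first component $\beta$ of $f_j$ is positive.

\emph{Step 3: If $w(x) = 0$, then $z$ is a saddle fixed point of $H$.}
By \eqref{f.sign}, $v(y) = 0$, and hence $Hz = z$. The zeros are
simple, so \eqref{f.sign} also gives $v'(y) w'(x) > 0$. With $N =
d\Phi(z)$ and $E = \left( \begin{smallmatrix} 0 & 0 \\ 1 & 0
\end{smallmatrix} \right)$, we have
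$$
dH(z) = N^{-1} (I - v'(y) E) \, N \, (I + w'(x) E).
$$
Since $ENE = \beta E$ and $\operatorname{tr}(N^{-1} E) = -\beta$, the
trace of $dH(z)$ is $2 + \beta^2 v'(y) w'(x) > 2$. The determinant is
one, so $z$ is a saddle.

Finally, $w$ has mean zero and does not vanish identically. So it is
positive between some two consecutive zeros. Let $J$ be the open arc of
$\Lambda$ over this interval. By Step~3, its endpoints are saddle fixed
points. Hence $H$ maps $J$ homeomorphically onto itself, and by Step~1
it has no fixed point there. All points of $J$ therefore converge to
one endpoint under forward iteration and to the other under backward
iteration. This contradicts Proposition~\ref{p.ushiki}.
\end{proof}

\begin{theorem}\label{t.two}
Suppose $\Omega$ is minimal and all its kicks are entire. Suppose that
it contains sequences $\omega, \omega'$ that differ only in the kicks
at two sites, and that the two differences have only simple real zeros.
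Then no element of $\Omega$ has a barrier.
\end{theorem}

\begin{proof}
Let the sites be $0$ and $j \ge 1$, and put $w = \phi_0' - \phi_0$ and
$v = \phi_j - \phi_j'$. Assume that there is a barrier. By
Theorem~\ref{t.det}, $\Gamma_0 = \Gamma_0'$ and $\Gamma_{j+1} =
\Gamma_{j+1}'$. The second identity says that $K_{\phi_j} \Gamma_j =
K_{\phi_j'} \Gamma_j'$, that is, $\Gamma_j' = K_v \Gamma_j$. Take
$\Lambda = \Gamma_0$ and $F_i = F_{\omega_{i-1}}$. Since $F_{\omega_0'}
= F_{\omega_0} K_w$, we have $\Lambda_i = \Gamma_i$ and $\Lambda_i' =
\Gamma_i'$ for $1 \le i \le j$. All these graphs are Lipschitz by
\eqref{f.herman}, and this contradicts Lemma~\ref{l.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}.]
Write $\varphi(x) = \frac{1}{2\pi} \sin (2\pi x)$, and let $\Omega$ be
the hull of $\theta \mapsto (k(\theta) \varphi, 1, 0)$. For every $b$,
the set $\Omega^b$ is again a hull. By Lemma~\ref{l.hull}, applied at a
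jump of $k$, it is minimal and contains two sequences that differ only
in the kicks at one or two sites. The differences are non-zero
multiples of $\varphi$. By Theorem~\ref{t.one} or Theorem~\ref{t.two},
no element of $\Omega^b$ has a barrier. Now apply Theorem~\ref{t.drift}
to $\omega^+(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.times}.]
Let $\Omega$ be the corresponding hull, and fix $b$. The minimal set
$\Omega^b$ uses two letters, whose maps we write as $D_1 K$ and $D_2
K$. Here $K = K_{\kappa \varphi}$, and we label the two flights so that
$D_2$ has the longer flight time. Flights commute, and $D = D_2
D_1^{-1}$ is a flight with positive flight time.

By the example in Section~\ref{s.hull}, there are $\omega, \omega' \in
\Omega^b$ that agree away from the sites $0,1$, such that $\omega$ uses
$D_1$ at site $0$ and $D_2$ at site $1$, while $\omega'$ does the
opposite. If there were a barrier, Theorem~\ref{t.det} would give
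$\Gamma_0 = \Gamma_0'$ and $\Gamma_2 = \Gamma_2'$. Put $\Lambda =
\Gamma_1 = D_1 K \Gamma_0$. Then $D \Lambda = \Gamma_1'$, and $\Gamma_2
= \Gamma_2'$ reads $D_2 K \Lambda = D_1 K D \Lambda$. In other words,
$$
D K \Lambda = K D \Lambda .
$$
As $\Lambda$ and $D\Lambda$ are Lipschitz graphs, this contradicts
Lemma~\ref{l.main} with $j = 1$, $F_1 = D$, and $v = w = \kappa
\varphi$. So Theorem~\ref{t.drift} applies.
\end{proof}

\noindent\textit{Remarks.} (i) The proof of Theorem~\ref{t.main} allows
$k$ to have any finite number of jumps, provided that some orbit of the
rotation contains exactly one or two of them.
\\[1mm]
(ii) Theorem~\ref{t.one} is not limited to rotations. Consider the
period doubling sequence, whose $n$-th term is the parity of the
$2$-adic valuation of $n$. Its hull is minimal, and shifting by even
and by odd powers of $2$ produces two elements that differ only at the
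origin. Thus any two distinct continuous kicks, applied in this order
with $\tau_n = 1$, give uniform drift.

\medskip

\noindent\textit{Example.} In Theorem~\ref{t.two}, ``entire'' cannot be
replaced by ``real-analytic.'' Take $\tau_n = 1$ and $b_n = 0$. Let
$\phi = \varphi/2$, and let $\psi = (\id + \phi)^{-1} - \id$. This is a
real-analytic kick with simple zeros. The map with kick $\phi$ sends
the line $p = 0$ to the graph of $-\psi$, and the map with kick $\psi$
sends that graph back to $p = 0$. Hence every concatenation of the
blocks $(\phi,\psi)$ and $(0,0)$ has a barrier. If we order the blocks
by the period doubling sequence, we obtain an aperiodic minimal set,
containing two sequences that differ at exactly two sites, for which
all momenta stay bounded.

\section{Absence of Barriers for Generic Continuous Sampling
Functions}\label{s.cont}

Barriers survive pointwise limits of the driving sequence. This allows
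us to pass from discontinuous sampling functions to continuous ones, as
Avila and Damanik \cite{ad} did for absolutely continuous spectrum.

\begin{theorem}\label{t.generic}
For every irrational $\alpha$, there is an open and dense set of $k \in
C(\T)$ such that, for every $\theta$, the rotor with $\kappa_n =
k(\theta + n\alpha)$ and $\tau_n = 1$ has uniform drift.
\end{theorem}

\begin{proof}
Let $\mathcal{B}$ be the set of $k \in C(\T)$ for which some element of
the hull has a barrier. By Theorem~\ref{t.drift} and the remark
following it, we only have to show that $\mathcal{B}$ is closed and has
empty interior. If $k \in \mathcal{B}$, then by Lemma~\ref{l.transfer}
and an integer translation, there is a barrier with mean in $[0,1]$ for
every $\theta$. Hence $\mathcal{B}$ is closed by Lemma~\ref{l.limit}.

Given $k \in C(\T)$ and $\varepsilon > 0$, put $\tilde k(\theta) =
k(\theta) + \varepsilon \theta$ for $0 \le \theta < 1$. This function
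has a single jump, at $0$. Choose $k_m \in C(\T)$ with $\|k_m - k\| \le
\varepsilon$ and $k_m \to \tilde k$ at every point other than $0$, and
choose $\theta$ whose orbit avoids $0$. If all $k_m$ were in
$\mathcal{B}$, then Lemma~\ref{l.limit} would give a barrier for the
kick strengths $\tilde k(\theta + n\alpha)$. This is impossible by
Lemma~\ref{l.hull} and Theorem~\ref{t.one}.
\end{proof}

In particular, for every irrational $\alpha$, there are trigonometric
polynomials $k$ of arbitrarily small supremum norm for which the rotor
has uniform drift.

\end{document}
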